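# Painlevé Classification of Polynomial Ordinary Differential Equations of Arbitrary Degree and Large Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equations $w^{(n)}=P(z,w,\dots,w^{(n-1)})$, where $P$ is a polynomial of degree $d$ in $w$ and its derivatives. We prove that for every $d$, each such equation of sufficiently large order whose movable singularities are poles is linearizable: it is solved by two linear equations and a Cole–Hopf substitution. New transcendents of a given degree can therefore occur in only finitely many orders. This was previously known for $d=2$. The proof starts from a new necessary condition, valid in every order and degree, which bounds the sum of the resonances of some family of poles of the general solution.

## Introduction

Painlevé's problem asks which differential equations are free of movable critical points, and which of these define new functions. Consider the polynomial equations
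$$w^{(n)}=P(z,w,w',\dots,w^{(n-1)}),\tag{1}$$
where $P$ is analytic in $z$ and has degree $d\ge2$ in the other variables. For these the problem has been solved one order at a time. Painlevé and Gambier treated $n=2$ [1], and Chazy and Cosgrove treated $n=3$ [2, 3]. Cosgrove treated $n=4$ and, for equations with double poles, $n=5$ [4, 5].

For unrestricted order, Sobolevsky obtained general necessary conditions [6, 7, 9]. He also classified the equations of degree two whose movable singularities are poles [8]. From order six on, each of them is a Riccati equation whose free term solves a linear equation. His proof uses the fact that a quadratic equation has a single type of pole, whose resonances can be computed. To our knowledge, no classification for unrestricted order has been available in any higher degree.

Here we treat all degrees. We use the terminology of [8].

**Definition 1.** *A singularity of a solution of (1) is movable if it lies at a point where the coefficients are analytic. The equation has the Painlevé property if no solution branches around a movable singularity. It has the strong Painlevé property if every movable singularity is a pole.*

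Our main result is Theorem 4. For $n\ge n_0(d)$, an equation with the strong Painlevé property has the form
$$\hat F(z,w,\dots,w^{(b)})=u,\qquad u^{(n-b)}=\sum_{j<n-b}\alpha_j(z)u^{(j)}+\alpha(z).\tag{2}$$
Here $b$ is bounded in terms of $d$, and the substitution $w=q(z)\psi'/\psi$ leads to a linear equation for $\psi$.

The Riccati hierarchy $\hat F=\psi^{(b+1)}/\psi$ supplies examples, and there are others. For instance,
$$w'''+3ww''+\tfrac72w'^2+4w^2w'+\tfrac12w^4=u$$
leads to $\psi^{(5)}=2u\psi'+u'\psi$. The threshold $n_0(d)$ must grow with $d$, since the stationary KdV equation of order $2d-2$ has degree $d$ and meromorphic solutions with double poles [10].

Section 2 strengthens Theorem 1 of [8] by a Schottky-type argument applied to the Jacobian of the flow. Sections 3 and 4 turn the resulting bound into a differential operator of bounded order that removes the poles. Sections 5–8 deduce the classification.

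Three ideas come from other subjects:

- Lemma 2 uses the symbolic method for differential polynomials, as in [11].
- The separation of points in Theorem 2 is suggested by factorization in chiral algebras [12].
- Lemma 5 adapts the argument with chains of rational curves used to bound Fano varieties [13].

Throughout, *bounded* means bounded in terms of $d$ alone.

## 1. First necessary conditions

Put $\hat E=w^{(n)}-P$. For each nonlinear term of degree $e$ containing $\nu$ differentiations, form the quotient $(n-\nu)/(e-1)$. The least quotient is the *Bureau number* $p$.

Give $w^{(j)}$ the weight $p+j$. The largest weight in $\hat E$ is then $N=n+p$. The terms of weight $N$, with coefficients evaluated at a point $z_0$, form the *leading part* $E$. The word "homogeneous" refers to weight.

We write $D=d/dz$, $\mathcal A=\mathbb C[w,w',\dots]$ and $\mathcal O=\mathbb C[[z]]$. The linearization of a differential polynomial $G$ at $w$ is denoted $G_*[w]$. In
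$$\hat E_*=D^n+\ell_1D^{n-1}+\ell_2D^{n-2}+\cdots$$
the coefficient $\ell_j$ has weight at most $j$. Let $a$ be the coefficient of $w$ in $\ell_1$, so that $a=0$ when $p=2$.

Define the determining and resonance polynomials by
$$E[qz^{-p}]=T(q)z^{-N},\qquad E_*[qz^{-p}]\,z^{r-p}=R(r)z^{r-N}.$$
The $n$ roots of $R$ are the *resonances* at $q$. They satisfy
$$\prod r=(-1)^nT'(q),\qquad \sum r=\sum_{j=p}^{N-1}j-aq.\tag{3}$$
For a nonzero root $q$ of $T$, put $w=qz^{-p}+\sum_{j\ge1}c_jz^{j-p}$. Then $E[w]=\sum_{j\ge1}\rho_jz^{j-N}$. Here $\rho_j$ has weight $j$ and degree at most $d$ in the $c_i$, and it equals $R(j)c_j$ plus a polynomial in $c_1,\dots,c_{j-1}$.

We use two known results.

**(A)** ([6, Theorems 3 and 4], [7].) A nonlinear equation (1) with the Painlevé property has movable singularities, and $p\in\{1,2\}$. If $p=1$, it contains one of the terms $ww^{(n-1)}$, $w'w^{(n-2)}$, $w^2w^{(n-2)}$. If $p=2$, it contains $ww^{(n-2)}$.

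**(B)** (The small parameter method [6, 9, 14].) If (1) has the strong Painlevé property, the solutions of $E=0$ are single-valued. At each root of $T$ the resonances are distinct nonzero integers, so the roots of $T$ are simple. Every positive resonance $j$ satisfies the compatibility condition
$$\rho_j\in\bigl(\rho_i:\ 0<i<j,\ R(i)\ne0\bigr).\tag{4}$$

From now on (1) has the strong Painlevé property. We work on a small disc, shrunk when necessary, on which the roots of $T$ are distinct analytic functions. These roots and the coefficients of (1) generate a countable differential field. We choose $z_0$ so that evaluation at $z_0$ embeds this field in $\mathbb C$. An algebraic identity at $z_0$ then holds identically, and a linear system solvable at $z_0$ is solvable over the field.

**Lemma 1.** *The solution $w(z,x)$ with initial data $x\in\mathbb C^n$ is meromorphic in $(z,x)$. At a generic point of each component of its polar set, the pole has order $p$. Its resonances are $-1$ and $n-1$ positive integers, and the Laurent coefficients at the positive resonances are free.*

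*Proof.* Near a circle free of poles of $w(\cdot,x^0)$, the solution is holomorphic for all $x$ close to $x^0$. Levi's extension theorem gives joint meromorphy inside the circle.

The solutions have no pole in common, and none at the initial point. So a polar component is generically a graph $z=y(x)$ with $dy\ne0$. The functions $\partial w/\partial x_i$ form a fundamental system of meromorphic solutions of the linearized equation. By Fuchs' criterion, $\ell_j$ has a pole of order at most $j$.

In view of (A), this excludes a pole of $w$ of order greater than $p$. A pole of smaller order is impossible because $w^{(n)}$ would dominate. Hence the leading coefficient is a root $q(y)$ of $T$.

Variations with $\delta y\ne0$ have order $-p-1$. Those with $\delta y=0$ form a space of dimension $n-1$ and have orders greater than $-p$. This gives the resonances. It also shows that $y$ and the coefficients at the positive resonances are local coordinates in $x$. ∎

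The families of Laurent series occurring in Lemma 1 are called *principal*. By (A) there is at least one.

## 2. A bound for the resonances

**Theorem 1.** *Every nonlinear equation (1) with the strong Painlevé property has a principal family with $aq\in\{0,1,2,\dots\}$. Equivalently, its positive resonances satisfy*
$$r_1+\dots+r_{n-1}\le\binom N2+2-p.$$

*Proof.* By (3), $aq$ is an integer for every family. We may assume that $a\not\equiv0$ and that $aq<0$ for all principal families. Changes of variables make the disc the unit disc, with initial point $0$, and make $\ell_1=w$.

Let $\varphi_z(x)=(w,\dots,w^{(n-1)})(z,x)$ be the flow. Its Jacobian is
$$J(z,x)=\exp\Bigl(-\int_0^zw\Bigr).$$
It has order $-aq>0$ along each polar component, so it is holomorphic for $|z|<1$ and $x\in\mathbb C^n$.

The map $\varphi_z$ is injective where it is holomorphic. Therefore
$$\int_{\mathbb C^n}|J|^2(1+|\varphi_z|)^{-2n-1}dV(x)\le C.$$
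Let $\langle\cdot\rangle$ denote the mean over a unit ball with arbitrary centre $x^0$. Jensen's inequality gives
$$\langle\log^+|J|\rangle\le C+C\langle\log^+|\varphi_z|\rangle,$$
where, here and below, $C$ does not depend on $x^0$.

The components of $\varphi_z$ are fixed polynomials in the quotients $J^{(k)}/J$, and $J(0,x)=1$. Write $m(r,\cdot)$ for the Nevanlinna proximity function in $z$. The lemma on the logarithmic derivative [15, Chapter 4] states that
$$m(r,J^{(k)}/J)\le C\Bigl(1+\log^+m(\rho,J)+\log\frac1{\rho-r}\Bigr),\qquad \tfrac12\le r<\rho<1.$$
So $M(r)=\langle m(r,J)\rangle$ satisfies
$$M(r)\le C\Bigl(1+\log^+M(\rho)+\log\frac1{\rho-r}\Bigr).$$

Let $\mu$ be the supremum of $(\frac34-r)M(r)$ on $[\frac12,\frac34)$, which is finite. Taking $\rho=(r+\frac34)/2$ gives $\mu\le C(1+\log^+\mu)$. Hence $M(\frac12)\le C$.

Since $\log^+|J|$ is plurisubharmonic, $J$ is bounded on $\{|z|\le\frac14\}\times\mathbb C^n$. Then $\partial_zJ(0,x)=-w(0,x)$ is bounded in $x$, which is false. ∎

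We call the families of Theorem 1 *tight*. If $a=0$, all principal families are tight.

## 3. The gaps between the resonances

Consider a tight family. A *gap* is an integer in $[1,N-1]$ that is not a resonance. Let $h_1<\dots<h_s$ be the resonances that are at least $N$. Then there are $p+s$ gaps $g_1<\dots<g_{p+s}$. Put
$$\lambda=\begin{cases}g_1+1,&p=1,\\ g_1+g_2,&p=2,\end{cases}\qquad \kappa=\sum_{i=1}^s(h_i-g_{p+i}).$$
Formula (3) gives $\kappa=\lambda-aq$. Consequently
$$s^2\le\kappa\le\lambda,\qquad g_{p+i}\ge N-\kappa,\qquad h_i<N+\kappa.\tag{5}$$
We shall bound $\lambda$.

**Lemma 2.** *Let $G\ne0$ be a homogeneous form of degree $e$, let $i\ge1$, and let $\Gamma$ be a set of positive integers. Expand the principal part of $G_*[v]z^{-i}$ in monomials in the Taylor coefficients of $v\in\mathcal O$. If every monomial that occurs has a divisor whose weight lies in $\Gamma$, then*
$$\min\Gamma\le e2^e|\Gamma|+2e.$$

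*Proof.* Let $k(\xi_1,\dots,\xi_e)$ be the symmetric polynomial obtained by polarizing $G$ on exponentials. Put
$$h(\xi_0,\xi_2,\dots,\xi_e)=\xi_1^{i-1}k(\xi_1,\dots,\xi_e),\qquad \xi_1=-\xi_0-\xi_2-\dots-\xi_e.$$
Take the residue of the polarization of $e^{\xi_0z}G_*[v]z^{-i}$. This shows that $\xi_0^{j_0}\xi_2^{j_2}\cdots\xi_e^{j_e}$ occurs in $h$ exactly when $z^{-j_0-1}v^{(j_2)}(0)\cdots v^{(j_e)}(0)$ occurs in the principal part.

Suppose the inequality fails. Let $\mu_r$ be the least degree of a monomial of $k$ in $\xi_{r+1},\dots,\xi_e$, so $\mu_e=0$. We prove $\mu_r\le(e-r)2^e|\Gamma|$ by descending induction.

Assume this for some $r\ge1$. Take the part of $h$ of degree $\mu_r$ in $\xi_{r+1},\dots,\xi_e$. Let $h_r\ne0$ be the coefficient of one of its monomials in those variables. By the symmetry of $k$, the polynomial $h_r$ is divisible by $\sigma^{\mu_{r-1}-\mu_r}$, where $\sigma=\xi_0+\xi_2+\dots+\xi_r$.

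The last $e-r$ factors have total weight less than $\min\Gamma$. So each divisor in the hypothesis involves one of the indices $2,\dots,r$. It follows that $h_r$ is killed by a product of at most $2^e|\Gamma|$ operators
$$\sum_{j\in S}\xi_j\partial_j-\mathrm{const},\qquad \emptyset\ne S\subset\{2,\dots,r\}.$$
Each such operator lowers a positive order of vanishing along $\sigma=0$ by exactly one. Hence $\mu_{r-1}-\mu_r\le2^e|\Gamma|$, which continues the induction.

For $r=1$ there is no admissible $S$. This contradicts $h_1\ne0$. ∎

**Lemma 3.** *For a tight family, $\lambda$ is bounded.*

*Proof.* Let $E_e$ be the part of $E$ of highest degree $e$.

Suppose first that $p=1$, and write $w=q/z+v$. The terms of degree $e-1$ in the $\rho_j$ with $j<N$ form the principal part of $q\,(E_e)_*[v]z^{-1}$. By (4), each of their monomials has a divisor whose weight is a gap. Lemma 2 and (5) give $g_1\le C(1+\sqrt{g_1+1})$, so $g_1$ is bounded.

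Now let $p=2$. We claim that there is a gap $j\le d$ such that $\rho_j$ contains $c_1^j$. If $1$ is a gap, take $j=1$. Otherwise, by (4), the first $j$ with $\rho_j(c_1,0,0,\dots)\ne0$ will do. So it is enough to show that $qz^{-2}+c_1z^{-1}$ does not solve $E=0$ for $c_1\ne0$.

If it did, it would belong to the family. The linearized equation would then have $n$ solutions meromorphic at $0$. After a rational gauge transformation it would define a connection of rank $n$ on the affine line.

At infinity $\ell_j=O(|z|^{-j/2})$, and by (A) $\ell_2$ is a nonzero multiple of $w$. So all slopes at infinity are at most $\frac12$, and some number $\nu>0$ of them are positive. Deligne's index formula for such a connection [16, §2.9] reads
$$\dim H^0-\dim H^1=n-\mathrm{Irr}_\infty,$$
where $\mathrm{Irr}_\infty$ is the sum of the slopes. It gives $\dim H^0\ge n-\nu/2$, whereas $\dim H^0\le n-\nu$. This proves the claim.

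If $j\ne g_1$, then $g_2\le d$ and we are done. We may therefore assume that $j=g_1\le d$ and $g_2>d^2$.

Solve $\rho_{g_1}=0$ for $c_1$ as an algebraic function of $c_2,\dots,c_{g_1}$, and substitute into (4). Every monomial in the remaining variables that occurs in a $\rho_i$ with $i<N$ then has a divisor with weight in
$$\Gamma=\bigcup_{l\ge2}[g_l-d^2,\,g_l].$$

Write $w=qz^{-2}+c_1z^{-1}+tv$ with $v$ generic, and let $t\to\infty$. There are two cases.

- If $g_1=1$, then $c_1=0$. The dominant terms of the principal part of $E[w]$ come from $(E_e)_*[v]z^{-2}$.
- If $g_1>1$, all roots $c_1$ are $O(t^{1/2})$ by homogeneity. One of them is unbounded, because $\rho_{g_1}$ contains $c_{g_1}$. For that root the dominant terms come from $(E_e)_*[v]z^{-1}$.

In both cases Lemma 2 applies with this $\Gamma$. Together with (5) it gives $g_2\le C\sqrt{g_2}$. ∎

From now on $n$ is large in terms of $d$. Let $\mathcal F$ be the set of Laurent series with the given leading term that satisfy only the equations $\rho_{g_1}=\dots=\rho_{g_p}=0$. By (4) and (5), $E[w]$ has a pole of order at most $\kappa$ for $w\in\mathcal F$.

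Let $\mathcal T_w$ be spanned by $w'$ and the tangent space of $\mathcal F$ at $w$. The orders of its nonzero elements are
$$-p-1\qquad\text{and}\qquad j-p\quad(j\ge1,\ j\ne g_1,\dots,g_p).\tag{6}$$
Fix a bounded $K>\kappa$ such that $z^K\mathcal O\subset\mathcal T_w$, and such that adding an element of $z^K\mathcal O$ to $w$ preserves $\mathcal F$ and $\mathcal T_w$.

## 4. Operators that remove the poles

Call $B\in\mathcal A[D]$ *regular* if $B[w]\mathcal T_w\subset\mathcal O$ for all $w\in\mathcal F$ and all tight families.

**Theorem 2.** *For $n$ large in terms of $d$, there is a nonzero regular operator of bounded weight.*

*Proof.* Suppose not. Then there is a sequence of equations with $n\to\infty$, the $i$-th of which has no nonzero regular operator of weight at most $i$. Fix a nonprincipal ultrafilter on the sequence, and let $\mathbb K$ be the ultrapower of $\mathbb C$. Statements below hold for almost all terms of the sequence, and the constants $C,C_1,C_2$ do not depend on the term.

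*Step 1. Reduction to finitely many jets.* Put $\Theta(w)=E[w](0)$ for $w\in\mathcal O$. Its $l$-th differential $\Theta_l[w]$ is a linear functional on
$$\Lambda=\mathbb C[z]^{\otimes l}=\mathbb C[y_1,\dots,y_l].$$
Let $\Lambda^*$ be the space of functionals that vanish in high degrees. The Weyl algebra acts on it by
$$\langle y_i\tau,h\rangle=\langle\tau,y_ih\rangle,\qquad \langle\partial_i\tau,h\rangle=-\langle\tau,\partial_ih\rangle.$$
Extension of scalars defines $\Theta_l[w]\in\Lambda^*$ for $w\in\Lambda[[z]]$.

Let $\Delta_l=\prod_iy_i\prod_{i<j}(y_i-y_j)$. Choose the largest $l$ such that $\Delta_l^C\Theta_l\not\equiv0$ for every $C$, and write $\Delta=\Delta_l$. We have $l\le d$, and $l\ge1$ because $E$ contains $w^{(n)}$.

For some $C$ we have $\Delta_{l+1}^C\Theta_{l+1}\equiv0$. This says that $\Delta^C\Theta_l[w]$ depends only on $w$ modulo $\bigl(z\prod(z-y_i)\bigr)^C$. Hermite interpolation therefore gives a finite expansion
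$$\Delta^{C_1}\Theta_l[w]=\sum_\alpha H_\alpha(w)\,\tau_\alpha,\qquad\tau_\alpha\in\Lambda^*.\tag{7}$$
The $H_\alpha$ are the monomials of degree at most $d$ in the derivatives of $w$ of order less than $C$ at the points $0,y_1,\dots,y_l$. By homogeneity, each $\tau_\alpha$ is supported in a single degree $N+O(1)$.

Form the ultraproduct of the modules $\Lambda^*$, localize it at $\Delta$, and put $\sigma_\alpha=\Delta^{-C_1}\tau_\alpha$. By the choice of $l$, some $\sigma_\alpha$ is nonzero.

*Step 2. Differential equations for the $\sigma_\alpha$.* Take Laurent polynomials $w\in\mathcal F$ and $\phi\in\mathcal T_w$. Move their pole to a point $y$, and expand functions of $z-y$ in powers of $z/y$. Then $\Theta(w(z-y))=E[w](-y)$ has a pole of order at most $\kappa$ at $y=0$.

Differentiate this fact once along $\phi$, and $l-1$ times along $(z-y)^K\mathbb C[z]$. With $\delta=\Delta_l(y,y_2,\dots,y_l)$, we obtain
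$$\operatorname{Res}_y\bigl\langle\Theta_l[w(z-y)],\ h\,\phi(y_1-y)\bigr\rangle=0.\tag{8}$$
Here $\operatorname{Res}_y$ is the coefficient of $y^{-1}$. The identity holds for two kinds of $h$:

1. $h\in\delta^K\,\mathbb C[y,y_2,\dots,y_l]$;
2. $h\in\delta^K(y-y_1)^{K+3}\,\mathbb C[y,y_1,\dots,y_l]$, because $z^{K+3}\phi\,\mathcal O\subset z^K\mathcal O$.

These identities are polynomial in the free coefficients of $w$. With a higher power of $\delta$ in $h$, they remain true when those coefficients lie in $\mathbb C[y,y_2,\dots,y_l,1/\delta]$.

We may thus keep a long jet of $w(z-y)$ at its pole fixed, while prescribing arbitrary constant values $\xi$ for its jets at $0,y_2,\dots,y_l$. Then (7) becomes
$$\Delta^{C_1}\Theta_l=\sum_\beta G_\beta[w](y_1-y)\,\tau_\beta(\xi),$$
where the $G_\beta$ are distinct monomials in $\mathcal A$. Write the principal part of $G_\beta[w]\phi$ as $b_\beta(D)z^{-1}$.

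Take $h=\delta^{C_2}\tilde h$, where $C_2$ is large and $\tilde h\in\delta^{C_1+C_2}\mathbb C[y,y_2,\dots,y_l]$. Replace $\tilde h$ by its Taylor polynomial of degree less than $C_2$ at $y=y_1$. The change in $h$ is of the second kind, so (8) still holds. The new $h$ is divisible by $\Delta^{C_1}$, so (7) applies.

The factor $\delta^{C_2}$ removes all poles in $y$ except $y=y_1$, and the replacement does not affect the residue there. Hence
$$\sum_\beta\bigl\langle\tau_\beta(\xi),\ \Delta^{-C_1}b_\beta(\partial_1)\,h(y_1,\dots,y_l)\bigr\rangle=0$$
for all $h$ divisible by a fixed power of $\Delta$. In the localized module this reads
$$\sum_\beta b_\beta(-\partial_1)\,\sigma_\beta(\xi)=0.\tag{9}$$

*Step 3. The contradiction.* Let $w$, $\phi$ and the tight family vary, and consider the rows $(b_\beta)$ over $\mathbb K(D)$.

If they do not have full column rank, there are polynomials $P_\beta$, not all zero, with $\sum P_\beta b_\beta=0$ for every row. Then $\sum P_\beta(D)\circ G_\beta$ is a regular operator. It is nonzero because the $G_\beta$ are linearly independent. Its weight does not depend on the term of the sequence, contrary to our assumption.

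So the rank is full. Since $\xi$ is arbitrary, (9) shows that each $\sigma_\alpha$ is killed by a nonzero polynomial in $\partial_1$. The same argument applies to each $\partial_i$.

Now $\sigma_\alpha$ is an eigenvector of $\sum y_i\partial_i$ with eigenvalue $-N+O(1)$. It follows that a power of each $\partial_i$ kills it. If $\sigma_\alpha\ne0$, some nonzero derivative of it is killed by all the $\partial_i$, and hence by $\sum y_i\partial_i$. But the eigenvalue of this derivative is still $-N+O(1)\ne0$. So all $\sigma_\alpha$ vanish, which contradicts Step 1. ∎

**Lemma 4.** *Let $\Omega$ be the set of orders of a subspace $\mathcal T\subset\mathbb C((z))$. Suppose that $\Omega$ has finitely many negative elements and omits the same number of nonnegative integers. Let $B=\sum_{i\le b}B_iD^i$ have Laurent coefficients and map $\mathcal T$ into $\mathcal O$. Then $B_b\in\mathcal O$.*

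*If $B_b=1$, then $B$ is Fuchsian and its exponents are the elements of $\Omega$ below $b$. Moreover, $\operatorname{Res}B_{b-1}$ is the sum of the omitted integers minus the sum of the negative elements of $\Omega$.*

*Proof.* Put $\mu=\max(i-\operatorname{ord}B_i)$. Then $Bz^j=I(j)z^{j-\mu}+\cdots$, where $I\ne0$ has degree at most $b$.

Every $j\in\Omega$ with $j<\mu$ is a root of $I$, and there are at least $\mu$ such $j$. So $\mu\le b$ and $\operatorname{ord}B_b\ge0$.

If $B_b=1$, then $\mu=b$, these are all the roots, and all the omitted integers lie below $b$. The sum of the roots is $\binom b2-\operatorname{Res}B_{b-1}$, which gives the last assertion. ∎

By (6), the lemma applies to $\mathcal T_w$, and the residue in question is $\lambda$.

Homogeneous components of regular operators are regular. By Lemma 4, the leading coefficient of a regular operator is holomorphic on $\mathcal F$. If this coefficient is not constant, its linearization is a regular operator of lower degree in $w$. Descending on the degree, we obtain from Theorem 2 a homogeneous regular operator of bounded order
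$$B=D^b+B_{b-1}D^{b-1}+\cdots,\qquad\operatorname{Res}B_{b-1}[w]=\lambda>0\quad\text{for every tight family}.\tag{10}$$

## 5. The case of Bureau number 2

**Theorem 3.** *The order of an equation (1) of degree $d$ with Bureau number $2$ and the strong Painlevé property is bounded in terms of $d$.*

*Proof.* The coefficient $B_{b-1}$ in (10) has weight $1$. When $p=2$ there is no nonzero polynomial of weight $1$, so its residue cannot be $\lambda$. ∎

## 6. The case of Bureau number 1: a variable without poles

Let $p=1$. Fix a tight family and rescale $w$ so that $q(z)\equiv1$.

The polynomial $Bw'$ is holomorphic on $\mathcal F$. Among nonconstant homogeneous polynomials with this property, take $F$ of least order, now denoted $b$, and then of least degree in $w^{(b)}$. Thus $b$ is bounded.

By Lemma 4, $\partial F/\partial w^{(b)}$ is holomorphic on $\mathcal F$, and so it is constant. We may assume $F=w^{(b)}+\cdots$. By the same lemma, the resonances of $F$ at $q=1$ are $-1$ and the integers $r\in[1,b]$ other than $g_1$. Moreover $b=1$ exactly when $g_1=1$, and in that case $F=w'+w^2$.

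Put $u=F[w]$ and $m=n-b$. On $\mathcal F$, the coefficients $c_r$ at the resonances of $F$ and the Taylor coefficients of $u$ are free coordinates.

Let $x=(w,\dots,w^{(b-1)})\in X=\mathbb C^b$. The equation $F=u$ is the vector field $D_0+uY_0$ on $X$, where $D_0$ corresponds to $F=0$ and $Y_0=\partial/\partial w^{(b-1)}$.

The Laurent solutions of $F=0$ give a chart $(\zeta,c)$ at infinity. Here $\zeta$ is the time measured from the pole, $c=(c_r)$, and $D_0=\partial_\zeta$. The variations of $w$ with respect to $\zeta$ and $c_r$ have orders $-2$ and $r-1$. Cramer's rule gives
$$Y_0\zeta=O(\zeta^{b+1}),\qquad Y_0c_r=\gamma_r\zeta^{b-r}+\cdots,$$
with constants $\gamma_r\ne0$.

Consequently the fields $Y_j=(\operatorname{ad}D_0)^jY_0$, $0\le j<b$, are holomorphic in the chart. They are tangent to $\zeta=0$ and span its tangent spaces. On $X$ they lower weights and are triangular, so they span every tangent space of $X$.

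Let $V_s$ be the space of polynomials on $X$ with a pole of order at most $s$ along $\zeta=0$. It is stable under the $Y_j$, and $V_1$ is also stable under $D_0+w$.

**Lemma 5.**

1. *$V_0=\mathbb C$, and the weights occurring in $V_s$ are at most $Cs$ with $C$ bounded.*
2. *Solutions of $F=u$ are meromorphic wherever $u$ is holomorphic.*
3. *Every solution of $F=0$ is $\psi'/\psi$, where $\psi$ is a polynomial of bounded degree. Generically $\psi$ has $k\ge b$ zeros, all simple.*
4. *If $A_0=1,A_1,\dots$ is a homogeneous basis of $V_\kappa$, then*
$$E=\sum_\alpha A_\alpha(x)\,G_\alpha(u),\tag{11}$$
*where the $G_\alpha$ are differential polynomials in $u$ and $G_0=u^{(m)}+\cdots$.*

*Proof.* The field $D_0+uY_0$ is holomorphic in the chart and transversal to $\zeta=0$. Its trajectories through $\zeta=0$ are the members of $\mathcal F$ with $F[w]=u$. So an element of $V_0$ is holomorphic on $\mathcal F$, and it is constant by the minimality of $b$.

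The $Y_j$ generate a unipotent group $\mathbf N$ of bounded dimension. It acts transitively on $X$ and preserves each $V_s$. Let $\mathcal C=\{(t,-t^2,2t^3,\dots)\}$ be the closure of the trajectory $w=1/z$. In the chart it is given by $c=0$, with $t=1/\zeta$. An element of $V_s$ has degree at most $s$ on every translate $\nu\mathcal C$, $\nu\in\mathbf N$.

Let $\mathbf N'$ be generated by the irreducible variety $\{\nu:\nu0\in\mathcal C\}$. It is a closed subgroup, and its elements are products of boundedly many generators and inverses [17, §2.2].

The functions on the affine space $\mathbf N/\mathbf N'$ are the polynomials on $X$ that are constant on every $\nu\mathcal C$. These form a space stable under the $Y_j$. If one of them had a pole along $\zeta=0$, repeated application of the $Y_j$ would produce one with a pole on $\mathcal C$, which is impossible. They therefore lie in $V_0$, and so $\mathbf N'=\mathbf N$.

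Thus every point of $X$ is joined to $0$ by a chain of at most $C$ translates of $\mathcal C$. Suppose $A\in V_s$ vanishes to order greater than $\mu+s$ at a point of a translate. Its derivatives of order at most $\mu$ along the $Y_j$ lie in $V_s$ and vanish there to order greater than $s$. So they vanish on the whole translate.

Following the chains, we see that a nonzero $A\in V_s$ vanishes at $0$ to order at most $Cs$. A homogeneous polynomial of weight $M$ vanishes there to order at least $M/b$. This proves 1.

Put $\psi=\exp\int w$. For $A\in V_1$ we have
$$(\psi A)'=\psi\,(D_0+w+uY_0)A.$$
This is a finite linear system, and $1,w\in V_1$. This proves 2.

When $u=0$, the quotient $\psi^{(j)}/\psi$ is an element of $V_1$ of weight $j$, so it vanishes for $j>C$. Hence $\psi$, normalized by $\psi(0)=1$, is a polynomial in $(z,x)$. Its generic degree $k$ is at least $b$, because there are $b$ parameters.

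Let $\psi_2$ be the product of the repeated irreducible factors of $\psi$, normalized in the same way. Its coefficients are symmetric functions of the reciprocal distances to the multiple zeros. They are holomorphic at the poles of residue $1$, so they lie in $V_0$. Thus $\psi_2=1$, which proves 3.

Finally, $\mathcal A$ is the polynomial ring in $x,u,u',\dots$. The pole order of $E$ on $\mathcal F$ is at most $\kappa$, and the jet of $u$ at the pole is independent of $c$. So the coefficient of each monomial in $u,u',\dots$ lies in $V_\kappa$. This proves 4. ∎

## 7. The case of Bureau number 1: resonances above the order

We now show that $\kappa=0$, that is, no resonance of the tight family exceeds $n$.

**Lemma 6.** *If $b\ge2$, then $\kappa=0$.*

*Proof.* Suppose $\kappa>0$.

*Step 1. A linear system for the $G_\alpha$.* For $w\in\mathcal F$ we have $\rho_j=0$ when $j<N-\kappa$. The conditions (4) at the resonances $j\ge N-\kappa$ are therefore linear relations among the coefficients of $E[w]$. Their coefficients have bounded weight. They define a space $W_w\subset z^{-\kappa}\mathcal O$ containing $E[w]$.

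The set of orders of $W_w$ has $s$ negative elements and omits $s$ nonnegative integers. The same holds for its annihilator under the residue pairing. Applying Lemma 4 to the adjoint, we see that an operator mapping $\mathcal O$ into $W_w$ has a holomorphic leading coefficient.

Insert (11) into these relations and compare monomials in $c$. This gives homogeneous linear differential equations for the $G_\alpha$, whose coefficients are polynomials of bounded weight in $u,u',\dots$. Adjoin (11) itself as one more equation.

At $w=0$ the resulting matrix over $\mathbb C[D]$ has full column rank. Otherwise it would have a nonzero kernel vector $(P_\alpha(D))$, necessarily with $P_0=0$. The operator $\sum A_\alpha P_\alpha(D)$ would map $\mathcal O$ into $W_w$ along the solutions of $F=0$ in $\mathcal F$. Its leading coefficient would be a nonconstant element of $V_0$, contrary to Lemma 5.

A nonzero maximal minor is a monomial in $D$. So there is a bounded $t_0$ such that the equations express every $D^iG_\alpha$ of weight $N+t_0$ through those of lower weight and through derivatives of $E$.

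Let $\vec G$ be the vector of all $D^iG_\alpha$ of weight less than $N+t_0$, and let $N_i=N+O(1)$ be the weights of its components. Then
$$D\vec G=\mathbf C[w]\,\vec G+\vec{\mathcal L}E.\tag{12}$$
The matrix $\mathbf C$ and the operators $\vec{\mathcal L}$ have homogeneous entries of bounded weight. By homogeneity, $\mathbf C[0]$ is strictly triangular when the components are ordered by weight.

*Step 2. The components of $\vec G$ have bounded degree in $w$.* For a component $G$, elimination in (12) gives $\mathcal SG=\mathcal S_1E$, with operators of bounded weight and $\mathcal S\ne0$.

Suppose the degree of $G$ exceeds a suitable bound. Then its part $G^{\rm top}$ of highest degree is killed by the part of $\mathcal S$ of highest degree. Looking at the highest derivative shows that $G^{\rm top}$ has bounded order, say at most $C$.

The product of the $N_i$ has $O(\log N)$ prime factors. So some prime $\pi<\sqrt N$ divides none of them. Let $w$ be a linear combination of the monomials $z^{j\pi-1}$, $1\le j\le C+1$.

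Every term of $E$ contains a derivative of order at least $N/d-1$, so $E[w]=0$. The nonzero Taylor coefficients of $w$ have weights divisible by $\pi$, so $\vec G[w](0)=0$. By (12), $\vec G[w]\equiv0$, and by scaling $G^{\rm top}[w]=0$.

These functions $w$ have arbitrary $C$-jets at $z=1$. Hence $G^{\rm top}=0$, a contradiction.

*Step 3. A root $q_*=O(n)$ of $T$ at which $\vec G\ne0$.* Let $T_F$ be the determining polynomial of $F$. The values of the $G_\alpha$ on $u=\upsilon z^{-b-1}$ are polynomials in $\upsilon$ times powers of $z$. Let $\gamma(\upsilon)$ be the greatest common divisor of these polynomials. Then
$$T(q)=\gamma(T_F(q))\,T_1(q).$$
The roots of $T$ are simple. So $\gamma$ has a simple zero at $0$, and $\vec G[q/z]\ne0$ at every root $q$ of $T_1$.

By (3), applied to $E$ and to $F$,
$$\frac{T'(1)}{T'(0)}=-\frac1{g_1}\prod_i\frac{h_i}{g_{1+i}},\qquad\frac{T_F'(1)}{T_F'(0)}=-\frac1{g_1}.\tag{13}$$
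Hence $T_1(1)/T_1(0)\ge1+1/N$. Since $\deg T_1\le d$, some root $q_*$ of $T_1$ is $O(n)$.

*Step 4. The root $q_*$ has few gaps.* Let $\Xi(q)=\sum r(r-N)$, summed over the resonances at $q$. This is a polynomial in $q$ of degree at most $2$.

Along solutions of $F=0$, formula (11) gives
$$E_*=\mathcal M\,D^{m-t}F_*,$$
where $\mathcal M$ is monic of bounded order $t$. At $q=0,1,k$ the resonances therefore fall into three groups:

- the resonances of $F$;
- the integers $b+1,\dots,n-t$;
- the exponents of $\mathcal M$, shifted by $N-t$.

We claim that the resonances of $F$ and the exponents of $\mathcal M$ are bounded at these three points. This is clear for $q=0$, and follows from (5) for $q=1$.

For $q=k$, they are the exponents at infinity along a generic solution $\psi'/\psi$ of $F=0$. The kernel of $F_*$ consists of the functions $(\delta\psi/\psi)'$ with $\deg\delta\psi\le k$, so the resonances of $F$ lie in $[-k,-1]$.

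At every pole of this solution, the kernel of $E_*$ lies in $\mathcal T_w$, so the solutions of $\mathcal My=0$ are holomorphic there. Since infinity is a regular singular point, they are polynomials. Their degrees are nonnegative, with bounded sum $\binom t2+\kappa k$. This proves the claim.

On passing from $0$ to $q$, the sum of the first group changes by $-\lambda q$ and that of the third by $\kappa q$. Thus
$$\Xi(q)-\Xi(0)-N(\lambda+\kappa)q$$
is bounded at $q=0,1,k$. Here $k\ge b\ge2$, so this quadratic polynomial has bounded coefficients. It follows that $\Xi(q_*)-\Xi(0)=O(n^2)$.

By (B), the resonances at $q_*$ are distinct integers. Therefore $\Xi(q_*)-\Xi(0)\ge\sum g(N-g)$, summed over the gaps at $q_*$. So there are only $O(\sqrt n)$ gaps.

*Step 5. The contradiction.* For all but $O(\sqrt n)$ positive integers $r\le n/d$, the numbers $r,2r,\dots,dr$ are all resonances at $q_*$. For such $r$, condition (4) shows that
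$$w=q_*(1+\eta)/z,\qquad\eta=z^r,$$
is an exact solution of $E=0$.

The components of $\vec G[w]$ are $z^{-N_i}f_i(\eta)$. By Steps 2 and 3, $\vec f$ is a nonzero polynomial vector of bounded degree. Equation (12) becomes
$$r\eta\,\partial_\eta\vec f=\bigl(\operatorname{diag}(N_i)+\mathbf C(r,\eta)\bigr)\vec f,$$
where $\mathbf C(r,\eta)$ is a polynomial of bounded degree in $r$ and $\eta$.

The existence of such an $\vec f$ is expressed by the vanishing of minors, which are polynomials in $r$ of bounded degree. They vanish for too many $r$, so they also vanish for $r=0$. Hence
$$\det\bigl(\operatorname{diag}(N_i)+\mathbf C(0,\eta)\bigr)\equiv0.$$
But $\mathbf C(0,-1)=\mathbf C[0]$, so at $\eta=-1$ this determinant equals $\prod N_i\ne0$. ∎

**Lemma 7.** *If $b=1$, then $\kappa=0$ and (1) has the form (2).*

*Proof.* Here $\lambda=2$, so $\kappa\le2$.

Suppose $\kappa=2$. Then $a=0$, and every principal family is tight with $\kappa=\lambda>0$. By Lemma 6, each has $g_1=1$. The coefficient $B_{b-1}$ in (10) is a multiple of $w$, so all principal families have the same residue, namely $1$.

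Consequently $\frac1{2\pi i}\oint w\,dz$ is a nonnegative integer for every solution and every small circle free of poles. For each root $q$ of $T$, the scaling $z=z_0+\varepsilon Z$, $w=W/\varepsilon$ gives solutions with $W\to q/Z$ on $|Z|=1$. So all roots of $T$ are nonnegative integers. This gives
$$-T'(1)/T'(0)=\prod_{q\ne0,1}(1-1/q)\le1,$$
which contradicts the first formula in (13).

Now let $\kappa\le1$. An affine change of $w$ puts the family in the form $w=(z-y)^{-1}+O(z-y)$. On such series $u=w'+w^2$ is an arbitrary holomorphic germ. By Lemma 1, $\hat E$ has a pole of order at most $\kappa$ on them. Therefore
$$\hat E=G_0(z,u)+wG_1(z,u),$$
where $G_0,G_1$ are differential polynomials in $u$, and $G_1=0$ if $\kappa=0$.

If $\kappa=1$, the last gap is $n$ and the last resonance is $n+1$. So $G_1$ contains $u^{(n-2)}$, and the constant term $G_0+DG_1$ of $\hat E[w]$ vanishes whenever the residue $G_1$ does. By weight, $G_0+DG_1=\mu(z)G_1$. Thus (1) reads $(D-\mu)G_1=wG_1$. Consider the equation
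$$(D-\mu)^2G_1=uG_1.$$
Every solution $u$ comes from a solution of (1). If $G_1\not\equiv0$, take $w=DG_1/G_1-\mu$. Otherwise take any solution of $w'+w^2=u$.

So this equation has the strong Painlevé property. It is nonlinear, of order $n$, of degree at most $d$, and has Bureau number at least $2$. This contradicts (A) and Theorem 3.

Hence $\kappa=0$. The equation $G_0(z,u)=0$ has the strong Painlevé property, and the same two results show that it is linear. ∎

## 8. The classification

Let $b\ge2$. By Lemmas 5 and 6, $E=G_0(u)$. By (B) and Lemma 5(2), the solutions of $G_0=0$ are single-valued. If $G_0$ were nonlinear, its Bureau number would be $b+1\ge3$, contrary to (A). Hence
$$E=D^mF.$$
It remains to treat the terms of lower weight.

**Lemma 8.** *Let $A\in\mathcal A$ be homogeneous of weight less than $N$. Suppose that $\oint z^iA[w]\,dz=0$ for $0\le i<m$, for all solutions of $D^mF=0$, and for all closed curves avoiding their poles. Then $A=D^mA'+G(u)$ for some differential polynomials $A'$ in $w$ and $G$ in $u$.*

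*Proof.* It suffices to deduce $A=DA'+G(u)$ from the condition for $i=0$. Integration by parts then allows us to repeat the argument for $A'$.

Let $\sum A_\beta(x)G_\beta(u)$ be the part of $A$ of largest weight $h$ in $x$, with distinct monomials $G_\beta$. Assume $h>0$. Replace $u(z)$ by $\varepsilon^{b+1}u(\varepsilon z)$ and let $\varepsilon\to0$. This shows that each $A_\beta$ has zero residues along all solutions of $F=0$. In particular $h\ge2$, since $w$ has nonzero residues.

By Lemma 5(3), the function
$$A_\beta^\circ(x)=-\int_0^\infty A_\beta[w]\,dz$$
is then well defined on $X$. It is holomorphic where $\deg\psi=k$. It is locally bounded, as one sees by integrating along a ray that makes an angle of at least $\pi/k$ with every zero of $\psi$. Being homogeneous, it is a polynomial, and $D_0A_\beta^\circ=A_\beta$.

Subtracting $D\bigl(\sum A_\beta^\circ G_\beta\bigr)$ from $A$ lowers $h$. We conclude by induction. ∎

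**Theorem 4.** *For every $d\ge2$ there is a number $n_0(d)$ with the following property. Let equation (1) have degree $d$, order $n\ge n_0(d)$, and the strong Painlevé property. Then its Bureau number is $1$, and it contains the term $ww^{(n-1)}$.*

*On some disc the equation has the form (2), where $b<n_0(d)$ and $\hat F-w^{(b)}$ is a polynomial in $w,\dots,w^{(b-1)}$. There is a fixed function $q(z)$ such that every solution is*
$$w=q(z)\,\psi'/\psi,$$
*where $\psi$ satisfies a linear equation of order less than $n_0(d)$ whose coefficients are differential polynomials in $u$.*

*Proof.* By Theorem 3, $p=1$. By Lemmas 6 and 7, $\kappa=0$, so $aq=\lambda\ne0$. Lemma 7 gives (2) when $b=1$.

*The form (2) for $b\ge2$.* Suppose that
$$\hat E=\hat G(z,\hat F)+\hat A,$$
where $\hat F$ and $\hat G$ have leading parts $F$ and $u^{(m)}$, and $\hat A$ has weight $N-j$ with $j\ge1$. Such a decomposition exists because $E=D^mF$. Let $A$ be the part of $\hat A$ of highest weight, evaluated at $z_0$.

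Put $z=z_0+\varepsilon Z$, $w=W/\varepsilon$ and $U=\varepsilon^{b+1}\hat F$. Expand $W$ and $U$ in powers of $\varepsilon$ along a closed curve. The coefficients $U_i$ with $i<j$ are polynomials in $Z$, and
$$U_j^{(m)}=-A[W_0]+\text{a polynomial in }Z.$$
Here $W_0$ is an arbitrary solution of $D^mF=0$. Since $U_j$ is single-valued, Lemma 8 applies and gives $A=D^mA'+G(u)$.

By the choice of $z_0$, this linear problem can be solved with coefficients analytic in $z$. Adding $A'$ to $\hat F$ and $G$ to $\hat G$ increases $j$. After finitely many steps we reach $\hat E=\hat G(z,\hat F)$.

The equation $\hat G(z,u)=0$ inherits the strong Painlevé property. If it were nonlinear, its Bureau number would be at least $3$. By (A) it is linear, which proves (2).

*The linear equation for $\psi$.* Now let $b\ge1$, and fix a solution $u$ of the linear equation in (2). The equation $\hat F=u(z)$ has the strong Painlevé property and leading part $F$. We keep the normalization $q\equiv1$.

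By Lemma 5(3), the roots of $T_F$ are nonnegative integers. By Lemma 1, $\psi=\exp\int_{z_0}^zw$ is therefore holomorphic in $z$ and in the initial data.

The quotients $\Psi_i=\psi^{(i)}/\psi$ are polynomials in $x$ of weight at most $i$, whose coefficients are differential polynomials in $u$. We claim that their weights are at most $k$.

Use the same scaling as above, with generic initial data for $W$. The operator $F_*[W_0]$ has a regular singular point at infinity, where its solutions are $O(Z^{-2})$. By induction, $W_j=O(|Z|^{j-1+o(1)})$ at infinity.

So the coefficient of $\varepsilon^j$ in $\psi$ is an entire function of $Z$ of growth $O(|Z|^{k+j+o(1)})$. It is a polynomial of degree at most $k+j$. Its coefficient of $Z^i/i!$ is the part of $\Psi_i$ of weight $i-j$, evaluated at $z_0$. This part therefore vanishes when $i-j>k$. As $z_0$ is generic, the claim follows.

There are boundedly many monomials in $x$ of weight at most $k$. So a bounded number of the $\Psi_i$ are linearly dependent over the differential ring generated by $u$ and the coefficients of $\hat F$. Such a dependence is the required linear equation for $\psi$. ∎

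**Corollary 1.** *Let an equation (1) of degree $d\ge2$ have the strong Painlevé property. Its order is less than $n_0(d)$ in each of the following cases:*

- *it has Bureau number $2$;*
- *it lacks the term $ww^{(n-1)}$, as every Euler–Lagrange equation of the form (1) does;*
- *some solution cannot be obtained locally by solving two linear equations in succession, as in Theorem 4.*

## Conclusions

In every degree, the polynomial equations of large order with the strong Painlevé property are linearizable. The search for new transcendents of a given degree is thus confined to finitely many orders. Independently of the degree, Theorem 1 leaves only finitely many possible sets of resonances for a tight family in each order.

The proof of Theorem 2 is by compactness, so we obtain no explicit value of $n_0(d)$. The stationary KdV equations show that $n_0(d)>2d-2$. We have not listed the possible polynomials $\hat F$, and our methods do not cover equations with movable natural boundaries.
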